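\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newenvironment{proof}[1][Proof]{\noindent{\sc #1.}}{\ q.e.d.\par\bigskip}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\P{{\mathcal P}}
\def\R{{\mathcal R}}
\def\a{\alpha}
\def\s{\sigma}
\def\ua{\underline{\alpha}}
\def\dd{\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{center}
{\LARGE Bending lengths are coordinates: a short proof}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of Choi and Series, the geometrically finite structures on a $3$-manifold whose convex core is bent along given simple closed curves are parameterized by the lengths of those curves. We give a short proof, which allows cusps and vanishing bending angles. Complex Fenchel--Nielsen coordinates define a Hermitian form on the space of infinitesimal deformations. This form never degenerates, and it is positive near the maximal cusp. It is therefore always positive, and the theorem follows.

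\medskip
\noindent{\it Key words: convex core, bending angle, complex length, Lagrangian subspace}
\end{abstract}

\section{Introduction}

The subject of this note is the theorem of Choi and Series~\cite{CS} that a convex core bent along closed curves is determined by the lengths of its bending lines. We show that this result, together with its local and mixed versions, comes from the positivity of a single Hermitian form.

Throughout, $\bar N$ is a compact oriented $3$-manifold with hyperbolizable interior $N$. As in~\cite{CS}, its boundary is non-empty and has no torus components. Fix a {\it curve system} $\ua=\{\a_1,\ldots,\a_n\}$, that is, a family of disjoint, essential, pairwise non-isotopic simple closed curves on $\dd\bar N$. A maximal system cuts $\dd\bar N$ into pairs of pants, and we write $d$ for its number of curves.

Let $\P(N,\ua)$ be the set of geometrically finite structures on $N$ whose convex core has non-zero volume, and whose bending lines and rank-$1$ cusps all belong to $\ua$. We call these {\it convex structures} and view them as points of
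$$\R(N)={\rm Hom}(\pi_1(N),PSL(2,\CC))/PSL(2,\CC).$$
Each $\a_i$ has a length $l_i\ge0$ and an exterior bending angle $\theta_i\in[0,\pi]$. At a cusp, $l_i=0$ and $\theta_i=\pi$. The starting point is Th\'eor\`emes 2 and 3 of Bonahon and Otal~\cite{BO}.

\begin{thm}[Angle parameterization]\label{thm:BO}
The map $\Theta=(\theta_1,\ldots,\theta_n)$ is injective on $\P(N,\ua)$. Its image consists of those $\theta\in[0,\pi]^n$ for which $\xi=\sum\theta_i\a_i$ satisfies $i(\xi,\dd F)>0$ for every essential annulus or M\"obius band $F$, and $i(\xi,\dd D)>2\pi$ for every essential disk $D$.
\end{thm}

Thus the image is convex, and we remain in it when we increase angles towards $\pi$. We shall check that it is open in $[0,\pi]^n$ and that $\Theta$ is a homeomorphism onto it. Following~\cite{CS}, we take derivatives on $\P(N,\ua)$ with respect to the angles. The three results to be proved are those of~\cite{CS}, with the same lettering.

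\begin{introthm}[Length parameterization]\label{thm:A}
The map $L=(l_1,\ldots,l_n)$ from $\P(N,\ua)$ to $\RR^n$ is an injective local diffeomorphism. It is in fact a diffeomorphism onto its image.
\end{introthm}

\begin{introthm}[Mixed parameterization]\label{thm:B}
However the curves are numbered, and for every $q$, the map $(l_1,\ldots,l_q,\theta_{q+1},\ldots,\theta_n)$ is an injective local diffeomorphism on $\P(N,\ua)$.
\end{introthm}

\begin{introthm}[Local parameterization]\label{thm:C}
If $\ua$ is maximal and $\s_0\in\P(N,\ua)$, then the traces of $\a_1,\ldots,\a_d$ are holomorphic coordinates on $\R(N)$ near $\s_0$. For each curve which is not parabolic at $\s_0$, the trace may be replaced by the complex length.
\end{introthm}

\noindent{\bf Remark} The second sentence of Theorem~\ref{thm:A} is announced without proof in~\cite{CS}.

\medskip

Earlier cases are due to Keen and Series~\cite{KS}, for once-punctured tori, and to D\'\i az and Series~\cite{DiS}. More recently, Dular and Schlenker~\cite{DS1} and Dular~\cite{Du} extended the uniqueness in Theorem~\ref{thm:BO} to arbitrary laminations. In~\cite{DS2} it is shown that a convex cocompact structure is determined by the metric on the boundary of its core, which in our setting means prescribing twists as well as lengths. We use none of these results.

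Choi and Series obtain Theorem~\ref{thm:C} in three steps. They prove a local pleating theorem, by controlling all the plaques in $\HH^3$ at once. They compare $\R(N)$ with the representation space of the doubled cone manifold. Finally they prove that certain real holomorphic maps of $\CC^d$ cannot branch. The Schl\"afli formula then enters in the passage to Theorems~\ref{thm:A} and~\ref{thm:B}. We start from the same two deep results as they do, namely Theorem~\ref{thm:BO} and the rigidity theorem of Hodgson and Kerckhoff~\cite{HK}. In place of the three steps and the Schl\"afli formula, we use Wolpert's formula, a perturbation of a compact manifold, and the following piece of linear algebra.

Suppose for the moment that $\ua$ is maximal and that there are no cusps. Let $\lambda_i$ and $\tau_i$ be the complex length and complex twist of $\a_i$, so that $\im\tau_i=\pi-\theta_i$. By Wolpert's formula, $(d\lambda,d\tau)$ maps the tangent space of $\R(N)$ to a Lagrangian subspace of $\CC^{2d}$. By cone manifold rigidity, this subspace contains no non-zero real vector. For a Lagrangian subspace, this says exactly that the Hermitian form
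$$h=\sum_i\im\big(d\tau_i\,\overline{d\lambda_i}\big)$$
is non-degenerate. So the signature of $h$ is constant, and a one-line estimate shows that $h$ is positive when all the curves are short. Positivity implies that $d\lambda$ is injective, which is Theorem~\ref{thm:C}. Along $\P(N,\ua)$ it reads $\sum dl_i\,d\theta_i<0$, which integrates to Theorems~\ref{thm:A} and~\ref{thm:B}.

Several ideas are borrowed. Carrying a sign along a path from the maximal cusp is the idea of Choi and Series, and so is the final integration. They apply it to the real matrix $(\dd l_i/\dd\theta_j)$, whose non-degeneracy is the hard part of their paper. Our contribution is to apply it to $h$, whose non-degeneracy is almost immediate. The use of the double, and the local existence statement in Section~\ref{sec:angles}, go back to~\cite{BO}. The form $h$ is the one in Riemann's bilinear relations. Related symplectic and positivity arguments for cusped manifolds are in~\cite{NZ} and~\cite{Ch}.

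Sections~\ref{sec:convex} and~\ref{sec:def} state the results we quote and introduce a twist parameter which is regular at cusps. Section~\ref{sec:angles} draws the consequences of rigidity, and Section~\ref{sec:main} proves the theorems.

\section{Convex structures and cone manifolds}\label{sec:convex}

\subsection{Convex structures}

We shall work with the intrinsic description of the core.

\begin{defn}\label{def:convex}
A convex structure on $(\bar N,\ua)$ is a complete hyperbolic metric of finite volume on $V=\bar N-\ua_P$, for some $\ua_P\subset\ua$, with the following properties. The components of $\dd\bar N-\ua$ are totally geodesic. Each $\a_i\notin\ua_P$ is a closed geodesic along which the interior dihedral angle $\psi_i$ lies in $(0,\pi]$. Each $\a_i\in\ua_P$ corresponds to a rank-$1$ cusp, and for these we put $\psi_i=0$.
\end{defn}

Thus $\psi_i=\pi-\theta_i$. It is standard that this agrees with the description in the introduction. Indeed $V$ is complete and locally convex, so its universal cover develops isometrically onto a convex subset of $\HH^3$ (\cite{CEG}, I.1.3 and I.1.4). The holonomy is therefore discrete and faithful. The lifts of the faces, called {\it plaques}, lie in the convex hull of the limit set, and as $V$ has finite volume it is the convex core. Developing maps always preserve orientation, and we identify structures with conjugate holonomy.

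\subsection{The double}\label{sec:double}

Let $M$ be the double of $\bar N-\ua$ along $\dd\bar N-\ua$. A convex structure $\s$ makes $M$ the smooth part of a cone manifold of finite volume, with cone angle $2\psi_i\le2\pi$ along $\a_i$. Here cone angle zero means a rank-$2$ cusp.

The quotient of $M$ by its symmetry is a mirrored orbifold. Its fundamental group is
$$\Gamma=\big\langle\,\pi_1(N),\ r_Q\ \big|\ r_Q^2=1,\ \ r_Q\gamma=\gamma r_Q\ \mbox{ for }\gamma\in\pi_1(Q)\,\big\rangle,$$
with one generator $r_Q$ for each component $Q$ of $\dd\bar N-\ua$. We have $\pi_1(N)\subset\pi_1(M)\subset\Gamma$. The holonomy $\rho$ of the orbifold extends $\s$ by sending $r_Q$ to the reflection in the plane preserved by $\s(\pi_1(Q))$. A meridian $m_i$ of $\a_i$ is the product of the reflections belonging to the two plaques on either side of a lift of $\a_i$.

\begin{thm}[Hodgson--Kerckhoff]\label{thm:HK}
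Let $M$ be the smooth part of an orientable hyperbolic cone $3$-manifold of finite volume, singular along a link, with all cone angles in $[0,2\pi]$. Let $\rho$ be its holonomy and let $m_i$ be the meridians. Then the restriction map
$$H^1(\pi_1(M);\Ad\rho)\to\bigoplus_iH^1(\langle m_i\rangle;\Ad\rho)$$
is injective.
\end{thm}

This is the infinitesimal form of~\cite{HK} Theorem 4.7. See Corollary 1.2 and Theorems 4.4 and 4.5 there and, for cusps, the remark which ends Section 4.

\section{Deformation spaces}\label{sec:def}

From now until Section~\ref{sec:global}, the system $\ua=\{\a_1,\ldots,\a_d\}$ is maximal.

Near a geometrically finite representation $\s$, the space $\R(N)$ is a complex manifold of dimension $d$ with tangent space $H^1(\pi_1(N);\Ad\s)$, see~\cite{Ka} Theorem 8.44. Let $\R(\dd\bar N)$ be the product of the representation spaces of the boundary components. Near non-elementary representations it is a complex manifold of dimension $2d$. It carries Goldman's holomorphic $2$-form $\omega$, obtained by evaluating the cup product of two cohomology classes on the fundamental class~\cite{G1}. We need two facts about $\omega$.

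\begin{itemize}
\item[(a)] The pull-back of $\omega$ to $\R(N)$ is zero. This is because the fundamental class of $\dd\bar N$ bounds in $\bar N$.
\item[(b)] On the Teichm\"uller space of $\dd\bar N$ we have $\omega=\kappa\sum dl_i\wedge dt_i$, where $(l_i,t_i)$ are Fenchel--Nielsen coordinates and $\kappa\ne0$ is a universal constant. This is Wolpert's formula~\cite{Wo}, combined with~\cite{G1}.
\end{itemize}

\subsection{Traces and twists}

We use the complex Fenchel--Nielsen coordinates of~\cite{Ko} and~\cite{Ta}, with the twist rescaled so that it survives at a cusp. For punctured tori such a rescaling appears in~\cite{PP}.

Call a point of $\R(\dd\bar N)$ {\it pleated} if its restriction to each pair of pants is the holonomy of a hyperbolic pair of pants with geodesic or cusped boundary. Convex structures restrict to pleated points.

Orient $\a_i$ and lift it to the universal cover of its boundary component. Let $Q$ and $Q'$ be the lifted pants to its right and left, as seen from outside $\bar N$. Their holonomy groups are $\langle A,B\rangle$ and $\langle A,B'\rangle$, where $A\in SL(2,\CC)$ represents $\a_i$, and $B$ and $B'$ represent other boundary curves. Put $x_i=\tr A$, with the sign of $A$ chosen so that $x_i\ge2$ at pleated points.

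The matrix $AB-BA$ is traceless and anticommutes with $A-A^{-1}$. It is invertible because $\langle A,B\rangle$ is irreducible. Scale it to a matrix $p$ with $p^2=I$. Then $p$ acts as the half-turn about the {\it seam} of $Q$, the common perpendicular of the axes of $A$ and $B$ (see~\cite{Fe}; the axis of a parabolic is its fixed point). Orient the seam from $A$ towards $B$, and choose the sign of $p$ so that the forward endpoint $u$ corresponds to the eigenvalue $1$. Define $p'$ and $u'$ from $Q'$ in the same way. At a pleated point we can solve
\begin{equation}\label{eq:s}
p'p=\exp\big(s_i(A-A^{-1})\big)
\end{equation}
for $s_i\in\CC$, as the following two normal forms show.

\medskip
\noindent{\bf Case 1}. $A(z)=e^{\lambda_i}z$ with $\lambda_i>0$. Then
$$p=\begin{pmatrix}0&u\\1/u&0\end{pmatrix},\qquad p'p=\begin{pmatrix}u'/u&0\\0&u/u'\end{pmatrix}.$$
So (\ref{eq:s}) says that $u'/u=e^{\tau_i}$, where
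\begin{equation}\label{eq:tau}
x_i=2\cosh(\lambda_i/2),\qquad \tau_i=2s_i\sinh(\lambda_i/2).
\end{equation}
The plaques of $Q$ and $Q'$ lie over the rays from $0$ through $u$ and $u'$. For a convex structure, the core lies over the sector running anticlockwise from the first ray to the second, and we choose the solution with $\im\tau_i=\psi_i$.

\medskip
\noindent{\bf Case 2}. $A(z)=z+1$. Then
$$p=\begin{pmatrix}-1&2u\\0&1\end{pmatrix},\qquad p'p=\begin{pmatrix}1&2(u'-u)\\0&1\end{pmatrix},$$
so $s_i=u'-u$. The plaques lie over the lines $u+\RR$ and $u'+\RR$. For a convex structure, the core lies over the strip between them, whose width is $\im s_i>0$.

\medskip
In both cases $s_i$ extends holomorphically to a neighborhood. Indeed, if $c$ is its value at the given point, then nearby the logarithm of $p'p\exp(-c(A-A^{-1}))$ is traceless and commutes with $A$. It is therefore a holomorphic multiple of $A-A^{-1}\neq0$. In Case 1 we extend $\lambda_i$ and $\tau_i$ by (\ref{eq:tau}), and then
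\begin{equation}\label{eq:wedge}
d\lambda_i\wedge d\tau_i=2\,dx_i\wedge ds_i.
\end{equation}

At a convex structure $\s_0$, the two cases combine to give
\begin{equation}\label{eq:angle}
x_i=2\cosh(l_i/2),\qquad \psi_i=2\sinh(l_i/2)\im s_i,\qquad \im s_i>0.
\end{equation}
The same branch of $s_i$ satisfies (\ref{eq:angle}) at every convex structure near $\s_0$. This is because the middle equation holds modulo $2\pi$, its left side lies in $[0,\pi]$, and its right side is close to $\psi_i(\s_0)$. In particular $\Theta$ is continuous.

The next lemma is the complex form of Wolpert's formula, compare~\cite{Pl} and~\cite{G2}.

\begin{lemma}\label{lem:darboux}
The functions $x_i,s_i$ are holomorphic coordinates on $\R(\dd\bar N)$ near any pleated point. Near a convex structure, their pull-backs to $\R(N)$ satisfy $\sum_i dx_i\wedge ds_i=0$.
\end{lemma}

\begin{proof}
By Fricke's theorem, the three boundary traces are holomorphic coordinates for the irreducible representations of a pair of pants. With our signs, hyperbolic pants correspond to values of the $x_i$ in $[2,\infty)$. Given the representations of the pants, any two ways of gluing them along $\a_i$ differ by an element $C=\exp(c(A-A^{-1}))$ of the centralizer of $A$, taken up to sign. This change replaces $p'$ by $Cp'C^{-1}=C^2p'$, and so replaces $s_i$ by $s_i+2c$. Since $C^2$ determines $\pm C$, each value of $s_i$ is achieved by exactly one gluing. We obtain a holomorphic map from a connected neighborhood of $[2,\infty)^d\times\CC^d$ in $\CC^{2d}$ to $\R(\dd\bar N)$, locally inverse to $(x,s)$.

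Pull $\omega$ back by this map. Teichm\"uller space is the locus where $\lambda_i>0$ and $\im\tau_i=\pi$ for all $i$, and there $\re\tau_i$ is a Fenchel--Nielsen twist. By (b) and (\ref{eq:wedge}), the holomorphic forms $\omega$ and $2\kappa\sum dx_i\wedge ds_i$ agree on this locus. It is totally real of real dimension $2d$, so they agree everywhere. Now apply (a).
\end{proof}

\section{Varying the bending angles}\label{sec:angles}

Fix $\s_0\in\P(N,\ua)$, and number the curves so that the parabolic ones are $\a_1,\ldots,\a_k$. Let
$$W=\{v\in T_{\s_0}\R(N):\ dx_1(v)=\cdots=dx_k(v)=0\}$$
be the space of infinitesimal deformations which preserve the cusps. We first translate Theorem~\ref{thm:HK} into our coordinates.

\begin{lemma}\label{lem:rigid}
If $v\in W$, and $d\lambda_j(v)$ and $d\tau_j(v)$ are real for all $j>k$, then $v=0$.
\end{lemma}

\begin{proof}
Let $\s_t$, $t\in\RR$, be a smooth path of representations tangent to $v$. By Lemma~\ref{lem:darboux}, its restriction to the boundary is tangent to a path $\s'_t$ of pleated points along which $x_i=2$ for $i\le k$ and $\im\tau_j$ is constant for $j>k$. After conjugating $\s'_t$, we may assume that $\s'_t=\s_t+O(t^2)$ on the group of each boundary component.

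Let $J_Q(t)$ be the reflection in the plane preserved by $\s'_t(\pi_1(Q))$. The assignment
$$\gamma\mapsto\s_t(\gamma),\qquad r_Q\mapsto J_Q(t)$$
respects the relations of $\Gamma$ up to $O(t^2)$. Its derivative at $t=0$ is therefore a cocycle $\zeta$ on $\Gamma$, whose restriction to $\pi_1(N)$ represents $v$.

Up to $O(t^2)$, the meridian $m_i$ is sent to the product of the reflections in the planes of two adjacent plaques of $\s'_t$. By Cases 1 and 2, this product is a rotation through the constant angle $2\im\tau_i$ if $i>k$, and is parabolic if $i\le k$. It thus stays in one conjugacy class, so $\zeta$ is a coboundary on $\langle m_i\rangle$. By Theorem~\ref{thm:HK}, $\zeta$ is a coboundary on $\pi_1(M)$, and hence on $\pi_1(N)$.
\end{proof}

Next we check that the structure depends smoothly on its angles. For non-zero bending angles this is essentially Lemme 23 of~\cite{BO}, and the method is that of Thurston's Dehn surgery theorem. We give the argument because we need it on all faces of the cube.

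\begin{prop}\label{prop:family}
There are real analytic maps $\psi\mapsto\s(\psi)\in\R(N)$ and $\psi\mapsto l(\psi)\in\RR^d$, defined near $\psi^0=\psi(\s_0)$ in $\RR^d$, which satisfy (\ref{eq:angle}) and $\s(\psi^0)=\s_0$. When $\psi\in[0,\pi]^d$, the point $\s(\psi)$ is a convex structure with interior angles $\psi$ and lengths $l(\psi)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:rigid} and the inverse function theorem, the $k$ complex functions $x_i$, $i\le k$, and the $2(d-k)$ real functions $\im\lambda_j$, $\im\tau_j$, $j>k$, are real analytic coordinates on $\R(N)$ at $\s_0$. Given real $l_1,\ldots,l_k$ near $0$ and $\psi_j$ near $\psi^0_j$ for $j>k$, let $\s$ be the point with
$$x_i=2\cosh(l_i/2),\qquad \im\lambda_j=0,\qquad \im\tau_j=\psi_j.$$
Put $l_j=\lambda_j(\s)$ for $j>k$, and define $\psi_1,\ldots,\psi_k$ by (\ref{eq:angle}). At the base point, $d\psi_i=(\im s_i)\,dl_i$ for $i\le k$. We may therefore use $\psi$ as the parameter, which proves the first statement.

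Now let $\psi\in[0,\pi]^d$ be close to $\psi^0$. By (\ref{eq:angle}) we have $l_i\ge0$, with equality exactly when $\psi_i=0$. Each pants group of $\s(\psi)$ preserves a plane, which moves smoothly with $\psi$. Fix $\epsilon_i$ slightly larger than $l_i(\s_0)$, and let $T_i\subset\HH^3$ be the set of points moved a distance exactly $\epsilon_i$ by the holonomy $A$ of $\a_i$. This is a tube about the axis of $A$, or a horosphere. As a regular level set, it also moves smoothly with $\psi$ on compact sets. It is orthogonal to the planes of the two adjacent pants.

Cut the core of $\s_0$ along the annuli coming from the $T_i$, and discard the neighborhoods of the edges and cusps. What remains is a compact manifold $K$ with right-angled corners. By the holonomy theorem (\cite{CEG}, I.1.7.1), $\s(\psi)$ is the holonomy of a nearby hyperbolic structure on a thickening of $K$. By transversality, the perturbed planes and surfaces $T_i$ cut out of this thickening a manifold with corners $K'$ isotopic to $K$.

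The $i$th annular face of $K'$ develops onto a strip in $T_i$ with one edge in each of the two planes. Attach to this face the union of the normals from the strip to the axis or fixed point of $A$, taken modulo $A$. The normals along the edges of the strip lie in the two planes, so the other faces extend totally geodesically.

If $l_i=0$, we have attached a rank-$1$ cusp. Otherwise we have attached a wedge with an edge of length $l_i$. Its angle is $w/\sinh r$, where $w$ is the width of the strip and $r$ is the radius of $T_i$. This angle is close to $\psi^0_i$; when $\psi_i^0=0$ this is because $w$ is bounded and $r$ is large. The oriented seams leave the region bounded by $T_i$ through the two edges of the strip, as they do for $\s_0$. So by Case 1 the angle is congruent to $\im\tau_i=\psi_i$ modulo $2\pi$, and hence equals $\psi_i$. The resulting manifold satisfies Definition~\ref{def:convex}.
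\end{proof}

Since $\Theta$ is continuous and injective, we deduce:

\begin{cor}\label{cor:homeo}
$\Theta$ is a homeomorphism from $\P(N,\ua)$ onto a convex, relatively open subset of $[0,\pi]^d$.
\end{cor}

\section{Lengths as parameters}\label{sec:main}

\subsection{Local coordinates on $\R(N)$}

We keep the notation of Section~\ref{sec:angles}, and define a Hermitian form on $W$ by
$$h(v,w)=\frac1{2\sqrt{-1}}\sum_{j>k}\Big(d\tau_j(v)\,\overline{d\lambda_j(w)}-d\lambda_j(v)\,\overline{d\tau_j(w)}\Big).$$
Thus $h(v,v)=\sum_{j>k}\im\big(d\tau_j(v)\overline{d\lambda_j(v)}\big)$. The next two results are the heart of the proof.

\begin{lemma}\label{lem:nondeg}
At every convex structure, $\dim W=d-k$ and $h$ is non-degenerate.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\CC^{2(d-k)}$ be the image of $W$ under $f=(d\lambda_j,d\tau_j)_{j>k}$. By Lemma~\ref{lem:rigid}, $f$ is injective and $\Lambda$ contains no non-zero real vector. By Lemma~\ref{lem:darboux} and (\ref{eq:wedge}), $\Lambda$ is isotropic for the standard complex symplectic form. Since $\dim W\ge d-k$, it follows that $\dim W=d-k$ and $\Lambda^\perp=\Lambda$.

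Suppose that $h(v,w)=0$ for all $v\in W$. This says that $\overline{f(w)}$ lies in $\Lambda^\perp=\Lambda$. The real and imaginary parts of $f(w)$ are then real vectors in $\Lambda$. Both vanish, so $w=0$.
\end{proof}

\begin{prop}\label{prop:positive}
At every convex structure, $h$ is positive definite.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:BO} and Corollary~\ref{cor:homeo}, there is a continuous path $\s_t$, $0\le t\le1$, of convex structures with interior angles $(1-t)\psi(\s_0)$. All the curves are parabolic at $\s_1$, while for $t<1$ the parabolic curves are exactly $\a_1,\ldots,\a_k$. By Lemma~\ref{lem:nondeg}, for $t<1$ the spaces $W$ have constant dimension, so they vary continuously, and $h$ has constant signature. It is enough to treat $t$ close to $1$.

Lemma~\ref{lem:rigid}, applied at $\s_1$, says that $dx=(dx_1,\ldots,dx_d)$ is injective there. So there is a constant $c$ such that $|ds(v)|\le c\,|dx(v)|$ for all tangent vectors $v$ at points near $\s_1$. Differentiating (\ref{eq:tau}) gives, for $v\in W$,
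$$h(v,v)=\sum_{j>k}\left(\frac{\cosh(l_j/2)\,\im s_j}{\sinh^2(l_j/2)}\,|dx_j(v)|^2+2\im\big(ds_j(v)\overline{dx_j(v)}\big)\right).$$
As $t\to1$, we have $l_j\to0$ and $\im s_j\to\im s_j(\s_1)>0$. The coefficient of each $|dx_j(v)|^2$ therefore tends to $+\infty$. The remaining terms total at most $2c\,|dx(v)|^2=2c\sum_{j>k}|dx_j(v)|^2$ in absolute value. Hence $h$ is positive definite for $t$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $dx_i(v)=0$ for all $i$. Then $v\in W$ and $d\lambda_j(v)=0$ for $j>k$. So $h(v,v)=0$, and $v=0$. As $\R(N)$ has dimension $d$, the $x_i$ are local coordinates. For $j>k$ we may replace $x_j$ by $\lambda_j$, since $\sinh(l_j/2)\ne0$.
\end{proof}

\subsection{Global coordinates on $\P(N,\ua)$}\label{sec:global}

Now let $\ua=\{\a_1,\ldots,\a_n\}$ be any curve system, and extend it to a maximal system $\ua'$. In a convex structure on $(\bar N,\ua)$, the added curves are represented by disjoint closed geodesics in the faces. Thus $\P(N,\ua)$ is the subset of $\P(N,\ua')$ on which $\theta_{n+1}=\cdots=\theta_d=0$. By Corollary~\ref{cor:homeo}, the interior angles $\psi$ identify $\P(N,\ua)$ with a convex, relatively open subset of $[0,\pi]^n$. By Proposition~\ref{prop:family}, $L$ extends analytically to a neighborhood in $\RR^n$ of each point of this set.

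\begin{prop}\label{prop:jacobian}
At every point of $\P(N,\ua)$, the matrix $H=(\dd l_i/\dd\psi_j)$ is symmetric and positive definite.
\end{prop}

\begin{proof}
Both properties pass to principal submatrices, so we may assume that $\ua$ is maximal. On the family of Proposition~\ref{prop:family}, equation (\ref{eq:angle}) and Lemma~\ref{lem:darboux} give
$$\sum_i dl_i\wedge d\psi_i=2\im\sum_i dx_i\wedge ds_i=0,$$
so $H$ is symmetric.

Let $v$ and $\dot l=H\dot\psi$ be the derivatives of $\s(\psi)$ and $l(\psi)$ at $\psi^0$ in the direction $\dot\psi\in\RR^d$. For $i\le k$, equation (\ref{eq:angle}) gives $dx_i(v)=0$ and $\dot\psi_i=(\im s_i)\,\dot l_i$. In particular $v\in W$. For $j>k$ we have $d\lambda_j(v)=\dot l_j$ and $\im d\tau_j(v)=\dot\psi_j$. Therefore
$$\dot\psi\cdot H\dot\psi=\sum_{i\le k}\frac{\dot\psi_i^{\,2}}{\im s_i}+h(v,v).$$
By Proposition~\ref{prop:positive}, this is positive unless $v=0$ and $\dot\psi_i=0$ for $i\le k$, in which case $\dot\psi=0$.
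\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Up to sign, the Jacobian determinant of the mixed map is a principal minor of $H$. It is non-zero, so the map is a local diffeomorphism.

Take two distinct structures, with angles $\psi,\psi'$ and lengths $l,l'$, and put $e=\psi'-\psi\neq0$. Integrating along the segment between them, we find
\begin{equation}\label{eq:monotone}
\sum_{i=1}^n(\psi'_i-\psi_i)(l'_i-l_i)=\int_0^1e\cdot H(\psi+te)\,e\;dt>0.
\end{equation}
If the mixed map took the same value at both structures, every term on the left would vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first statement is the case $q=n$ of Theorem~\ref{thm:B}. For the second, fix $\psi$, and choose $c,\epsilon>0$ such that $H\ge cI$ within distance $\epsilon$ of $\psi$. Keeping only the part of the integral (\ref{eq:monotone}) which comes from this ball, we get
$$|l'-l|\ge c\min(|\psi'-\psi|,\epsilon)$$
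for every other structure $\psi'$. So $L^{-1}$ is continuous, and $L$ is a diffeomorphism onto its image.
\end{proof}

\end{document}
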